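\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newenvironment{proof}{\noindent{\sc Proof}: }{\hfill$\Box$\medskip}

\begin{document}

\title{\Large On Gilardoni's Pinsker Type Inequalities:\\
The Fourth-Order Coefficient is a Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Gilardoni's sharp lower bounds on $f$-divergences in
terms of the variational distance $V$. In particular, the relative information
of type $(1-\alpha)$ satisfies
$D_{(\alpha)}\ge\frac12V^2+\frac1{72}(\alpha+1)(2-\alpha)V^4$ for
$-1\le\alpha\le2$, and R\'enyi's information gain satisfies
${\cal I}_\alpha\ge\frac\alpha2V^2+\frac1{36}\alpha(1+5\alpha-5\alpha^2)V^4$
for $0<\alpha<1$. We write $D_{(\alpha)}$ as a Beta average of $\chi^2$ type
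divergences and apply the Cauchy--Schwarz inequality once. The coefficient of
$V^4$ comes out as half the variance of the Beta distribution. One more step
gives the best possible term in $V^6$, and determines the orders $\alpha>1$ for
which ${\cal I}_\alpha\ge\frac\alpha2V^2$.
\end{abstract}

\section{Introduction}

Pinsker's inequality $D\ge\frac12V^2$ bounds the information divergence from
below by the variational distance. Kullback \cite{Kullback} and Vajda
\cite{Vajda} added the term $\frac1{36}V^4$, and Tops{\o}e \cite{Topsoe} added
further terms, the next being $\frac1{270}V^6$. Each coefficient is {\em best
possible}: it cannot be increased while the preceding ones are kept fixed.

Let $P$ and $Q$ be probability measures with densities $p$ and $q$ with respect
to $\mu$. We put $V=\int|q-p|\,d\mu$ and, for convex
$f:(0,\infty)\to\mathbb R$ with $f(1)=0$, $D_f=\int p\,f(q/p)\,d\mu$. The choice
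$f(u)=-\log u$ gives $D$. The {\em relative information of type} $(1-\alpha)$
and {\em R\'enyi's information gain of order} $\alpha>0$ are, for
$\alpha\ne0,1$,
\[
D_{(\alpha)}=\frac{\int q^\alpha p^{1-\alpha}\,d\mu-1}{\alpha(\alpha-1)},
\qquad
{\cal I}_\alpha=\frac{\log\int p^\alpha q^{1-\alpha}\,d\mu}{\alpha-1}.
\]
Gilardoni \cite{G06} (see also \cite{G10}; our numbering refers to \cite{G06})
showed that certain pointwise conditions on $f$ imply second and fourth-order
inequalities for $D_f$ with best possible coefficients. From these he obtained
\begin{align}
D_{(\alpha)}&\ge\tfrac12V^2+\tfrac1{72}(\alpha+1)(2-\alpha)V^4,
&&-1\le\alpha\le2,\label{main}\\
{\cal I}_\alpha&\ge\tfrac\alpha2V^2+\tfrac1{36}\alpha(1+5\alpha-5\alpha^2)V^4,
&&0<\alpha<1.\label{renyi}
\end{align}
The hard part of his proof is checking the fourth-order condition for
$D_{(\alpha)}$. A sixth derivative reduces it to the positivity of a quartic
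depending on $\alpha$. This leads to a polynomial of degree ten in $\alpha$,
with coefficients of up to fifteen digits, which is handled by a decomposition
found with computer algebra.

Other approaches have appeared since. Agrawal and Horel \cite{AH} recovered the
second-order part of (\ref{main}) by convex duality. Reid and Williamson
\cite{RW} expressed the exact lower bound on $D_f$ for given $V$ as a minimum
over one parameter, which still has to be estimated to get a polynomial bound.
We know of no earlier proof of (\ref{main}) on the whole range of $\alpha$
other than Gilardoni's.

Our two tools are known. The first is a representation of $D_{(\alpha)}$ as an
average of $\chi^2$ type divergences. It is an instance of the integral
representation of operator convex functions \cite{LR}, and it appears for
$-1<\alpha<2$ in Bach \cite[Appendix B]{Bach}. The second is the
Hammersley--Chapman--Robbins bound \cite{Ham,CR}. The idea of combining the two
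is also known. Nishiyama and Sason \cite{NS} derived from the representation of
$D$ both Pinsker's inequality and, with that bound, a lower bound on $D$ under
mean and variance constraints. Salazar \cite{Salazar} obtained the latter kind
of bound for operator convex $f$, with explicit Beta weights for $0<\alpha<1$.
These two papers are the closest to ours.

What we add is the following observation. If the bound is applied to the sign
of $q-p$, the mean of that sign is an affine function of the mixing parameter,
with slope exactly $V$. Its mean square is at least its variance, and this is
already the sharp fourth-order term. Thus (\ref{main}) takes one line after two
short lemmas, with no derivative test and no polynomial whose sign must be
determined.

Section 2 proves the lemmas. Sections 3 and 4 treat second and fourth-order
inequalities. They contain Gilardoni's two theorems for general $f$ and,
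independently of these, the proof of (\ref{main}) and (\ref{renyi}). Section 5,
which is not needed for the rest, adds the sixth-order term and answers a
question in \cite{G06}. No result of \cite{G06} is assumed.

\section{Notation and preliminary considerations}

As usual, $p\,f(q/p)$ is defined as a limit when exactly one of $p,q$ vanishes,
and as $0$ when both do. Accordingly $0/0=0$ and $a/0=\infty$ for $a>0$. The
function $\tilde f(u)=f(u)-f'(1)(u-1)$ is nonnegative and generates the same
divergence as $f$. All our lower bounds are trivial when $V=0$, so we assume
$V>0$.

For $0\le t\le1$ consider the probability density $m_t=p+t(q-p)$ and the
Gy\"orfi--Vajda divergence
\[
\chi_t=\int\frac{(q-p)^2}{m_t}\,d\mu ,
\]
whose generator is $x^2/(1+tx)$ with $x=u-1$. Let $g=1$ where $q\ge p$ and
$g=-1$ elsewhere. Since $\int g\,(q-p)\,d\mu=V$, the mean of $g$ under $m_t$ is
\begin{equation}\label{affine}
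b_t=\int g\,m_t\,d\mu=b_0+tV .
\end{equation}

\begin{lemma}\label{cs}
For $0\le t\le1$ we have $\chi_t\ge V^2(1+b_t^2+b_t^4+\cdots)$.
\end{lemma}

\begin{proof}
We may suppose $\chi_t<\infty$, so that $q=p$ almost everywhere on $\{m_t=0\}$.
Using $\int(q-p)\,d\mu=0$, the Cauchy--Schwarz inequality and $g^2=1$,
\[
V^2=\Big(\int(g-b_t)(q-p)\,d\mu\Big)^2
\le\chi_t\int(g-b_t)^2m_t\,d\mu=\chi_t\,(1-b_t^2).
\]
Hence $|b_t|<1$, and we divide by $1-b_t^2$.
\end{proof}

The divergence $D_{(\alpha)}$ is generated by the function $f_\alpha$ with
$f_\alpha(1)=f_\alpha'(1)=0$ and $f_\alpha''(u)=u^{\alpha-2}$. This also defines
$D_{(0)}=D$ and $D_{(1)}(P,Q)=D(Q,P)$, so no value of $\alpha$ need be excluded.
For $-1<\alpha<2$ let $T$ have the Beta$(2-\alpha,1+\alpha)$ distribution, with
density proportional to $t^{1-\alpha}(1-t)^\alpha$. Let $T=1$ if $\alpha=-1$ and
$T=0$ if $\alpha=2$. Writing $(a)_n=a(a+1)\cdots(a+n-1)$, we have in all cases
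\begin{equation}\label{moments}
\E T^n=\frac{(2-\alpha)_n}{(3)_n}=\frac{2\,(2-\alpha)_n}{(n+2)!},
\qquad
\Var\,T=\frac{(\alpha+1)(2-\alpha)}{36}.
\end{equation}

\begin{lemma}\label{beta}
For $-1\le\alpha\le2$ we have $D_{(\alpha)}=\frac12\E\chi_T$.
\end{lemma}

\begin{proof}
Integrate twice the binomial series
$(1+x)^{\alpha-2}=\sum_n(2-\alpha)_n(-x)^n/n!$. By (\ref{moments}), for $|x|<1$,
\begin{equation}\label{euler}
f_\alpha(1+x)=\frac{x^2}2\sum_{n\ge0}(-x)^n\,\E T^n
=\frac12\,\E\,\frac{x^2}{1+Tx}.
\end{equation}
The two ends are analytic on $(-1,\infty)$, so they agree there. Taking
$x=q/p-1$ gives $p\,f_\alpha(q/p)=\frac12(q-p)^2\,\E[1/m_T]$ for $p,q>0$. By
monotone convergence this persists when one of $p,q$ is zero. Now integrate and
use Tonelli's theorem.
\end{proof}

To show that coefficients are best possible we use the same binary
distributions as \cite{G06}. When $f''(1)>0$ and the derivatives exist, put
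\[
c_2=\frac{f''(1)}2,\qquad s=-\frac{f'''(1)}{3f''(1)},\qquad
c_4=\frac{f^{(4)}(1)}{24}-c_2s^2 .
\]
In the notation of \cite{G06} these are $c_{2,f}$, $1-w_{2,f}$ and $c_{4,f}$.
For $f_\alpha$ they equal $\frac12$, $\frac13(2-\alpha)$ and
$\frac1{72}(\alpha+1)(2-\alpha)$. For small $v>0$ let
\begin{equation}\label{pair}
P_v=\Big(\frac{1-sv}2,\frac{1+sv}2\Big),\qquad
Q_v=P_v+\Big(\frac v2,-\frac v2\Big).
\end{equation}
Then $V(P_v,Q_v)=v$ and $p+s(q-p)=\frac12$ at both points.

\begin{lemma}\label{sharp}
If $f$ is three times differentiable at $1$ with $f''(1)>0$, then
$D_f(P_v,Q_v)=c_2v^2+o(v^2)$. If it is four times differentiable at $1$, then
$D_f(P_v,Q_v)=c_2v^2+c_4v^4+o(v^4)$.
\end{lemma}

\begin{proof}
By Taylor's theorem, $\tilde f(1+x)=c_2x^2/(1+sx)+R(x)$, where $R(x)=o(x^2)$ in
the first case and $R(x)=c_4x^4+o(x^4)$ in the second. Take $x=q/p-1$, multiply
by $p$ and sum over the two points. The first term contributes
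$c_2\sum2(q-p)^2=c_2v^2$. In the remainder, $x=\pm v+O(v^2)$ and the weights $p$
add up to $1$.
\end{proof}

\section{Second-order inequalities}

Lemma \ref{cs} contains the bound $\chi_t\ge V^2$. Averaging it gives Pinsker's
inequality and, more generally, $D_{(\alpha)}\ge\frac12V^2$ for
$-1\le\alpha\le2$. It also gives \cite[Theorem 3]{G06}.

\begin{theorem}\label{second}
{\bf (Gilardoni's second-order theorem)}.
Let the convex function $f$ be three times differentiable at $1$ with
$f''(1)>0$. If $\tilde f(1+x)(1+sx)\ge c_2x^2$ for all $x>-1$, then
$D_f\ge c_2V^2$, and $c_2$ is best possible.
\end{theorem}

\begin{proof}
Since $\tilde f\ge0$, the hypothesis forces $1+sx>0$ for all $x>-1$, that is,
$0\le s\le1$. Therefore $D_f\ge c_2\chi_s\ge c_2V^2$. Lemma \ref{sharp} shows
that $c_2$ cannot be increased.
\end{proof}

\section{Fourth-order inequalities}

For the information divergence, $T$ has density $2t$ and variance $\frac1{18}$.
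By (\ref{affine}), $\E b_T^2\ge\Var\,b_T=\frac1{18}V^2$. Keeping two terms in
Lemma \ref{cs} then gives the Kullback--Vajda inequality
$D\ge\frac12V^2+\frac1{36}V^4$. The whole family is no harder. The following is
\cite[Corollary 9]{G06}.

\begin{theorem}\label{thm.main}
{\bf (Fourth-order inequalities for $D_{(\alpha)}$ and ${\cal I}_\alpha$)}.
Inequalities (\ref{main}) and (\ref{renyi}) hold, and their coefficients are
best possible.
\end{theorem}

\begin{proof}
By Lemma \ref{beta}, Lemma \ref{cs} and (\ref{affine}),
\[
D_{(\alpha)}=\tfrac12\E\chi_T\ge\tfrac12V^2(1+\E b_T^2)
\ge\tfrac12V^2(1+\Var\,b_T)=\tfrac12V^2+\tfrac12V^4\,\Var\,T .
\]
By (\ref{moments}) this is (\ref{main}).

For R\'enyi's information gain put $\lambda=\alpha(1-\alpha)$, so that
\begin{equation}\label{link}
{\cal I}_\alpha=-\frac\alpha\lambda\log\big(1-\lambda D_{(1-\alpha)}\big).
\end{equation}
If $0<\alpha<1$, then $\lambda>0$ and (\ref{main}) reads
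$D_{(1-\alpha)}\ge\frac12V^2+\frac{2+\lambda}{72}V^4$. Since
$-\log(1-y)\ge y+\frac12y^2$ for $0\le y\le1$,
\[
\frac{{\cal I}_\alpha}\alpha\ge D_{(1-\alpha)}+\frac\lambda2D_{(1-\alpha)}^2
\ge\frac{V^2}2+\Big(\frac{2+\lambda}{72}+\frac\lambda8\Big)V^4
=\frac{V^2}2+\frac{1+5\lambda}{36}V^4 ,
\]
which is (\ref{renyi}).

By Lemma \ref{sharp}, (\ref{main}) is an equality up to $o(v^4)$ on the pairs
(\ref{pair}) for $f_\alpha$. On the pairs for $f_{1-\alpha}$, the same is then
true of each step of the last display.
\end{proof}

We turn to the theorem for general $f$. Gilardoni \cite[Theorem 7]{G06} states
it for one value $r=1-w_{4,f}$, computed from the first five derivatives of $f$
at $1$, but the proof does not need this formula. The use of H\"older's
inequality below is his. His case analysis locating $s$ and $r$ is replaced by
the remark that a convex function has no poles.

\begin{theorem}\label{fourth}
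{\bf (Gilardoni's fourth-order theorem)}.
Let the convex function $f$ be four times differentiable at $1$, with $c_2>0$
and $c_4>0$. Let $r$ be real and put $A=1+sx$, $B=1+rx$. If
\begin{equation}\label{cond}
\tilde f(1+x)\,AB^3\ge c_2x^2B^3+c_4x^4A\qquad\mbox{for all }x>-1,
\end{equation}
then $D_f\ge c_2V^2+c_4V^4$, and the coefficients are best possible.
\end{theorem}

\begin{proof}
Let $J\ni0$ be the open interval of those $x>-1$ at which $A>0$ and $B>0$. On
$J$, condition (\ref{cond}) says that
\begin{equation}\label{poles}
\tilde f(1+x)\ge c_2\frac{x^2}A+c_4\frac{x^4}{B^3}.
\end{equation}
At an endpoint of $J$ lying in $(-1,\infty)$ the right side would tend to
$+\infty$, while the left side is continuous. Hence $J=(-1,\infty)$, which means
that $s,r\in[0,1]$. Take $x=q/p-1$ in (\ref{poles}), multiply by $p$, pass to the
limit where $p$ or $q$ vanishes, and integrate:
\[
D_f\ge c_2\chi_s+c_4\int\frac{(q-p)^4}{m_r^3}\,d\mu .
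\]
Here $\chi_s\ge V^2$, and the integral is at least $V^4$ by H\"older's
inequality, because $\int m_r\,d\mu=1$. Lemma \ref{sharp} completes the proof.
\end{proof}

{\sc Remark 1}. The proof of (\ref{main}) uses nothing about the law of $T$.
Whenever $D_f=c\,\E\chi_T$ with $c>0$ and $T$ in $[0,1]$, it gives
$D_f\ge c\,(V^2+V^4\,\Var\,T)$. For Jeffreys' divergence $D_{(0)}+D_{(1)}$ we
have $c=1$ and $T$ uniform. This gives the bound $V^2+\frac1{12}V^4$ of
\cite{G06}.

\medskip
{\sc Remark 2}. Theorem \ref{thm.main} bypasses condition (\ref{cond}), but
(\ref{euler}) also verifies that condition for $f_\alpha$, $-1<\alpha<2$. Note
that $s=\E T$. Put $Y=T-s$, $\mu_j=\E Y^j$ and $k=(\alpha+1)(2-\alpha)$. The
central moments of our Beta distribution are
\begin{equation}\label{central}
\mu_2=\frac k{36},\qquad\mu_3=\frac{k(2\alpha-1)}{270},\qquad
\mu_4=\frac{k(6-k)}{1080}.
\end{equation}
Let $\rho=\E[Y^2T]/\mu_2=s+\mu_3/\mu_2\in[0,1]$ and $r=(2s+\rho)/3$. Since
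$1+Tx=A+Yx$ and $\E Y=0$,
\[
\E\frac1{1+Tx}-\frac1A=\frac{x^2}{A^2}\,\E\frac{Y^2}{1+Tx}
\ge\frac{\mu_2x^2}{A^2(1+\rho x)}\ge\frac{\mu_2x^2}{B^3}.
\]
The first inequality is Jensen's with weight $Y^2/\mu_2$, and the second is the
arithmetic--geometric mean inequality. Multiplying by $x^2/2$ gives
(\ref{poles}) with $r=(28-11\alpha)/45$, which is Gilardoni's value. So the
pointwise inequality for which the appendix of \cite{G06} was needed is
recovered too.

\section{A note about higher-order inequalities}

It is explained in \cite[Section 5]{G06} why pointwise bounds like
(\ref{poles}) miss the best coefficient of $V^6$. Further terms of Lemma
\ref{cs} do reach it. For $\alpha=0$ the next theorem is the sixth-order part of
Tops{\o}e's inequality. We have not found it in the literature for general
$\alpha$.

\begin{theorem}\label{sixth}
Let $-1\le\alpha\le2$ and $k=(\alpha+1)(2-\alpha)$. Then
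\[
D_{(\alpha)}\ge\frac12V^2+\frac k{72}V^4+\frac{k(6-k)}{2160}V^6,
\]
and the coefficient of $V^6$ is best possible.
\end{theorem}

\begin{proof}
We keep the notation of Remark 2. By (\ref{central}), which also holds when
$k=0$, the right side equals $\frac12V^2(1+\mu_2V^2+\mu_4V^4)$. On the pairs
(\ref{pair}) we have $\chi_t=v^2/(1-(t-s)^2v^2)$, so by Lemma \ref{beta}
equality holds there up to $O(v^8)$. It remains to prove the inequality, and by
(\ref{main}) we may suppose $k>0$.

By (\ref{affine}), $b_T=V(Y+d)$ for a constant $d$. Expanding, discarding
nonnegative terms and completing a square,
\[
\E b_T^2+\E b_T^4\ge\mu_2V^2+\mu_4V^4+d^2V^2+4d\mu_3V^4
\ge\mu_2V^2+\mu_4V^4-4\mu_3^2V^6 .
\]
By Lemmas \ref{cs} and \ref{beta} it now suffices to show that
$\E(Y+d)^6\ge4\mu_3^2$. From (\ref{central}) and $(2\alpha-1)^2=9-4k$ we get
$\mu_4=2\mu_2^2+5\mu_3^2/(4\mu_2)$. Hence
\[
\E[Y(Y+d)^3]=\mu_4+3d\mu_3+3d^2\mu_2\ge\mu_4-\frac{3\mu_3^2}{4\mu_2}
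=2\mu_2^2+\frac{\mu_3^2}{2\mu_2}\ge2|\mu_3|\sqrt{\mu_2}.
\]
By the Cauchy--Schwarz inequality, the square of the left side is at most
$\mu_2\,\E(Y+d)^6$.
\end{proof}

Gilardoni \cite[Section 3]{G06} observed that
${\cal I}_\alpha\ge\frac\alpha2V^2$ fails for
$\alpha>\alpha_*=\frac12+\frac3{10}\sqrt5$, and left open the range
$1<\alpha\le\alpha_*$.

\begin{corollary}
For $\alpha>1$, the inequality ${\cal I}_\alpha\ge\frac\alpha2V^2$ holds for all
$P$ and $Q$ if and only if $\alpha\le\alpha_*$.
\end{corollary}

\begin{proof}
Put $\theta=\alpha(\alpha-1)$, so that $\alpha\le\alpha_*$ means
$\theta\le\frac15$. By (\ref{link}) the inequality is equivalent to
$D_{(1-\alpha)}\ge(e^{\theta V^2/2}-1)/\theta$. Comparing coefficients of $v^4$
in Lemma \ref{sharp}, this requires $(2-\theta)/72\ge\theta/8$, that is,
$\theta\le\frac15$.

Conversely, let $\theta\le\frac15$. Then $y=\theta V^2/2\le\frac25$, so $e^y<2$
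and $e^y-1\le y+\frac12y^2+\frac13y^3$. Applying Theorem \ref{sixth} to
$1-\alpha$, for which $k=2-\theta\in[\frac95,2)$, we obtain
\[
\frac{e^y-1}\theta\le\frac{V^2}2+\frac{V^4}{40}+\frac{V^6}{600}
\le\frac{V^2}2+\frac{V^4}{40}+\frac{7V^6}{2000}\le D_{(1-\alpha)} .
\]
\end{proof}

\end{document}
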